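\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Logarithmic Depth Lower Bound\\ for Parallel Log-Concave Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

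\begin{abstract}
Why should log-concave sampling need many rounds of queries when the mode is already known? Dogariu \cite{Dog26} proved that, at any fixed condition number $\kappa>1$, a sampler on $\R^d$ with polynomial width needs $\Omega_\kappa(\log d)$ rounds, and that a shallower sampler needs stretched-exponential width, even with an oracle for all derivatives. We give a short proof of the full theorem. The hard potential is Nesterov's chain from convex optimization, with its boundary value and activation thresholds made proportional to $\|z\|$. It requires no radial cutoffs, products of gates, or blocks of coordinates.

The proof also gives a better constant. The coefficient of $\log d$, which is bounded uniformly in $\kappa$ in \cite{Dog26}, improves to an explicit $\zeta_\star(\kappa)\sim\sqrt\kappa/4$. Ill-conditioning therefore increases the necessary depth, which answers a question from that paper.
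\end{abstract}

\tableofcontents

\section{Introduction}

Can a lower bound for optimization be turned into a lower bound for sampling? The obvious reduction hides the minimizer of the potential, and the standard sampling model excludes it by revealing the mode \cite{CDL23}. In dimension $d$, however, samples lie at distance of order $\sqrt d$ from the mode. This leaves room for an optimization problem that is trivial at the origin and hard on the shell where the samples live. We use this observation to reprove the main theorem of \cite{Dog26}.

\paragraph{Problem setting.}
The target is the probability measure $\pi_V\propto e^{-V}$ on $\R^d$, where $V$ satisfies the following for a given $\kappa\in(1,\infty)$.

\begin{assumption}[Bounded condition number and known mode]\label{ass:class}
For some $0<\alpha\le\beta\le\kappa\alpha$, the potential $V$ is $\alpha$-strongly convex and $\nabla V$ is $\beta$-Lipschitz. Moreover, $V(0)=0$ and $\nabla V(0)=0$.
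\end{assumption}

\paragraph{Parallel oracle model.}
A sampler sends its queries in batches, and learns $V$ and all of its derivatives at each point of a batch. Its \emph{depth} is the number of batches (rounds) and its \emph{width} is the size of the largest batch. Other computation is free. The error is the total variation (TV) distance between $\pi_V$ and the law of the output.

\paragraph{The depth lower bound.}
Define
\begin{equation}
 \lambda_\kappa:=\frac{\sqrt\kappa+1}{\sqrt\kappa-1},
 \qquad
 \zeta_\star(\kappa):=\frac{1}{2\log\lambda_\kappa}.
\end{equation}

\begin{theorem}[Corollary \ref{cor:main}, informal]\label{thm:main}
Fix $\kappa\in(1,\infty)$ and $0<c<\zeta<\zeta_\star(\kappa)$. A sampler of depth $\lceil c\log d\rceil$ with TV error at most $0.99$ on every target satisfying Assumption \ref{ass:class} must have width
\begin{equation}
 \exp\bigl(\Omega(d^{1-c/\zeta})\bigr)\qquad(d\to\infty).
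\end{equation}
In particular, polynomial width requires depth at least $(\zeta_\star(\kappa)-o(1))\log d$.
\end{theorem}

\begin{remark}
As in \cite{Dog26}, the hard potentials are $C^\infty$, any constant below $1$ can replace $0.99$, and the formal statement covers budgets that hold only in expectation. Theorem 1.4 and Corollary 4.5 of \cite{Dog26} follow by taking one particular $\zeta<\zeta_\star(\kappa)$; see Remark \ref{rem:compare}. We do not revisit the second result of that paper, which concerns Gaussian targets.
\end{remark}

\paragraph{What is simpler.}
The potential of \cite{Dog26} lives on blocks of geometrically decreasing dimension, each with a hidden rotation. Each link between blocks is a product of five factors, including two radial cutoffs and a function that balances the norms of the blocks. Most of the proof goes into bounding the Hessians of these products and comparing the target with a Gaussian on the region where all the cutoffs saturate.

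Our potential is
\begin{equation}\label{eq:intro}
 V(z)=\frac m2\|z\|^2+\sum_{j=1}^r\varphi\bigl(t_{j-1}-t_j-2\eta\|z\|\bigr),
 \qquad t_0=\theta\|z\|,\quad t_j=\ip{u_j}{z},
\end{equation}
where $u_1,\dots,u_r$ are random orthonormal vectors, $\theta$ and $\eta$ are small, and $\varphi$ is a smoothed version of $\frac12\max\{s,0\}^2$. Its Hessian is bounded by the chain rule and Bessel's inequality. Its target is analyzed by one scalar recursion, using only that a sample has large norm and small directional derivatives. We keep the outer framework of \cite{Dog26}, namely a coupling with truncated potentials followed by a test on the last link. The only result we quote without proof is the standard bound on spherical caps.

\paragraph{Open questions.}
Dogariu asks whether the coefficient of $\log d$ needed for polynomial width grows with $\kappa$, and at what rate. Since $\zeta_\star(\kappa)\sim\sqrt\kappa/4$ as $\kappa\to\infty$, it does grow. The sampler of \cite{ZS25} has coefficient $\mathcal O(\kappa\log\kappa)$, and we leave this gap open. We also do not know whether any sampler attains the tradeoff in Theorem \ref{thm:main}.

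\subsection{Related work}

\paragraph{Parallel complexity of log-concave sampling.}
At fixed $\kappa$ and polynomial width, Anari, Chewi, and Vuong \cite{ACV24} obtain polylogarithmic depth, and Zhou and Sugiyama \cite{ZS25} obtain depth $\mathcal O_\kappa(\log d)$. Zhou, Wang, and Sugiyama \cite{ZWS25} prove a nearly linear lower bound at exponentially small error, using thresholded differences of sums over a hidden partition. The lower bound at constant error is due to Dogariu \cite{Dog26}, whose proof is the only earlier one we know. The gates in that proof are scale invariant, as our thresholds are. Its potentials are also even, a feature that the theorem does not assert and that ours lack.

\paragraph{Total query complexity.}
Chewi et al.\ \cite{CDL23} prove query lower bounds for Gaussian targets, and Zhou and Suzuki \cite{ZS26} prove a superpolylogarithmic bound for general targets at $\kappa=2$. A single batch of polynomial size exceeds these bounds, so they do not constrain depth.

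\paragraph{Zero-chain lower bounds.}
The quadratic chain and the rate $\lambda_\kappa$ are classical \cite[Section 2.1.4]{Nes04}, and chains that resist parallel queries go back to Nemirovski \cite{Nem94}. Woodworth and Srebro \cite{WS16} place the quadratic chain in a random frame and flatten each link near zero. The closest construction to \eqref{eq:intro} is that of Dorn \cite[Proposition 3.1]{Dor26}, who applies a smooth one-sided convex function to successive differences, for parallel optimization with higher derivatives. In these two works the boundary value and thresholds are constants, the minimizer is hidden, and distant queries are handled by a bounded domain or a cutoff. Our change is to scale both constants by $\|z\|$. Coupling with truncated instances is standard in this literature (see, e.g., \cite{GKNS21}). We use the version in \cite{Dog26}, which accommodates expected query budgets.

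\paragraph{Concentration of the score.}
It is known that $\nabla V$ is sub-Gaussian under $\pi_V$ when $\nabla V$ is Lipschitz; see Negrea \cite{Neg22} and Altschuler and Chewi \cite[Section 5.4]{AC24}. We include the short proof in Lemma \ref{lem:typical}.

\subsection{Statement of AI usage}
The arguments and the text were produced by Claude, an AI model. They have not been refereed.

\section{Proof ideas and intuition}

This section motivates \eqref{eq:intro} informally. The proofs do not rely on it.

\paragraph{The chain.}
Given a boundary value $t_0>0$, Nesterov's function of $t_1,\dots,t_r$ is
\begin{equation}
 \frac m2\sum_{j=1}^r t_j^2+\frac12\sum_{j=1}^r(t_{j-1}-t_j)^2 .
\end{equation}
For $m=4/(\kappa-1)$ its condition number is at most $\kappa$, and its stationary point has $t_j\asymp\lambda_\kappa^{-j}t_0$. If each link is flat near zero and the coordinates are taken in a random frame, then an algorithm discovers only one new direction per round.

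\paragraph{Scaling by the norm.}
The boundary value $t_0=\theta\|z\|$ vanishes at the origin, so the mode is $0$. At a typical sample it has order $\sqrt d$, and the chain transmits this to $t_r$. Similarly, a flat zone of width $2\eta\|z\|$ hides the undiscovered directions from queries of every size, because a random direction has correlation above $\eta$ with a fixed point with probability $e^{-\Omega(\eta^2d)}$. Both changes cost little curvature: the Hessian of $\|z\|$ has size $1/\|z\|$, and it is multiplied by $\varphi'=\mathcal O(\|z\|)$ and by small coefficients.

\paragraph{Samples are nearly stationary.}
At a typical sample, the derivative of $V$ along a fixed unit vector has constant order, which is far below $\eta\|z\|$ when $\eta^2d$ is large. A sample therefore nearly solves the stationarity equations of the chain. This forces $t_r>\eta\|z\|$ once $\eta$ is somewhat smaller than $\theta\lambda_\kappa^{-r}$. An algorithm that has not discovered $u_r$ fails this test. For $r\approx c\log d$, the exponent $\eta^2d$ is roughly $d^{1-c/\zeta_\star(\kappa)}$.

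\section{Setting}

\subsection{Notation}
We write $[r]=\{1,\dots,r\}$ and $s^+=\max\{s,0\}$. The norm $\|\cdot\|$ is Euclidean, $I$ is the identity matrix, and logarithms are natural. The class of potentials satisfying Assumption \ref{ass:class} is $\mathcal V_{d,\kappa}$. A \emph{frame} is a tuple $U=(u_1,\dots,u_r)$ of orthonormal vectors in $\R^d$. In a \emph{uniformly random} frame, each $u_j$ is, given its predecessors, uniform on the unit sphere of their orthogonal complement.

\subsection{Query model}
We use the strongest oracle of \cite[Definition 3.1]{Dog26}. It can simulate any oracle of finite order.

\begin{definition}[Parallel sampling algorithm]
An algorithm $\A$ draws a seed $\omega$ independently of the instance $V\in\mathcal V_{d,\kappa}\cap C^\infty(\R^d)$. In each round it selects a finite nonempty batch of points, and then receives the value and all partial derivatives of $V$ at each of them. The batches, the decision to stop, and the output are measurable functions of $\omega$ and the history of queries and answers so far. The algorithm stops almost surely on each instance.

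We write $\A^V$ for the law of the output and $\mathcal T(V)$ for the number of rounds. A bound on rounds or on total queries, whether almost sure or in expectation over $\omega$, must hold for every instance.
\end{definition}

\section{Lower bound for log-concave measures}

We first define the hard potentials and list their properties. We then derive a lower bound with the chain length as a parameter, and finally choose that length.

\subsection{Hard instances via a rescaled chain}

\paragraph{Choosing the constants.}
Fix $\kappa\in(1,\infty)$ and $\lambda>\lambda_\kappa$, and set $\nu:=(\lambda-1)^2/\lambda$. This expression increases with $\lambda>1$ and equals $4/(\kappa-1)$ at $\lambda_\kappa$. We may therefore fix $m$ with $4/(\kappa-1)<m<\nu$, so that $m+4<\kappa m$. For $\theta>0$ put
\begin{equation}
 \alpha:=m-6\theta,\qquad \beta:=m+6\theta+(2+2\theta)^2,
\end{equation}
and fix $\theta$ so small that
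\begin{equation}\label{eq:theta}
 \beta\le\kappa\alpha,\qquad m+6\theta\le\nu,\qquad 5\theta<(1-1/\lambda)^2 .
\end{equation}
This is possible because all three inequalities are strict at $\theta=0$. These constants depend only on $\kappa$ and $\lambda$, and they satisfy $\alpha>0$, $\beta>4$, and $\theta<1/5$.

Given integers $r\ge2$ and $d\ge2r$, set $\eta:=\theta^2\lambda^{-r}$. Since $\lambda^r\ge r(\lambda-1)$ and $2\theta\le\lambda-1$,
\begin{equation}\label{eq:eta}
 2r\eta\le\theta .
\end{equation}

\paragraph{Defining the potentials.}
Take a $C^\infty$ function with values in $[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and integrate it twice from $0$. The result $\varphi$ satisfies
\begin{equation}\label{eq:phi}
 \varphi=0\ \text{ on }(-\infty,1],\qquad 0\le\varphi''\le1,\qquad (s-2)^+\le\varphi'(s)\le s^+ .
\end{equation}
For a frame $U$ and $j\in[r]$, let
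\begin{equation}
 t_0(z):=\theta\|z\|,\qquad t_j(z):=\ip{u_j}{z},\qquad
 \ell_j(z):=t_{j-1}(z)-t_j(z)-2\eta\|z\|,
\end{equation}
and define
\begin{equation}
 V_{U,\tau}(z):=\frac m2\|z\|^2+\sum_{j=1}^{\tau}\varphi(\ell_j(z))\qquad(0\le\tau\le r).
\end{equation}
The truncation $V_{U,\tau}$ involves only $u_1,\dots,u_\tau$. The hard potential and its test set are
\begin{equation}
 V_U:=V_{U,r},\qquad S_U:=\{z\in\R^d:\ip{u_r}{z}>\eta\|z\|\}.
\end{equation}

\paragraph{Properties of the hard instances.}
The next lemma is proved in Appendix \ref{app:proof}.

\begin{lemma}[Properties of the chain]\label{lem:chain}
The following hold for every frame $U$.
\begin{enumerate}
\item[(i)] Each $V_{U,\tau}$ is $C^\infty$, equals $\frac m2\|z\|^2$ when $\|z\|\le1/3$, and satisfies $\alpha I\preceq\nabla^2V_{U,\tau}\preceq\beta I$ on $\R^d$. In particular, $V_{U,\tau}\in\mathcal V_{d,\kappa}$.
\item[(ii)] If $\tau\in[r]$ and $|\ip{u_j}{x}|\le\eta\|x\|$ for all $j\in\{\tau,\dots,r\}$, then $V_{U,\tau},\dots,V_{U,r}$ coincide on a neighborhood of $x$.
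\item[(iii)] $\pi_{V_U}(S_U)\ge1-2r\exp\bigl(-\eta^2d/(18\beta^2)\bigr)$.
\end{enumerate}
\end{lemma}

By (i) and the explicit formula away from the origin, every derivative of $V_{U,\tau}$ at $z$ is jointly continuous in $(U,z)$. The random quantities below are therefore measurable.

\subsection{Derivation of the lower bound}

We use the spherical cap bound \cite{Tko12}: if $u$ is uniform on the unit sphere of $\R^n$, $n\ge2$, then for every $x\in\R^n$ and $\eta\in(0,1)$,
\begin{equation}\label{eq:cap}
 \PP\bigl(|\ip{u}{x}|>\eta\|x\|\bigr)\le2e^{-n\eta^2/2}.
\end{equation}

\begin{lemma}[One direction per round]\label{lem:query}
Let $\A$ make at most $Q$ total queries in expectation, and let $U$ be a uniformly random frame independent of its seed. Then
\begin{equation}
 \E_U\bigl[\A^{V_U}(S_U)\bigr]\le\PP\bigl(\mathcal T(V_U)\ge r\bigr)+2r(Q+1)e^{-\eta^2d/4}.
\end{equation}
\end{lemma}

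\begin{proof}
For $0\le\tau\le r$, let \emph{run $\tau$} be the execution of $\A$ on $V_{U,\tau}$, with the same seed $\omega$ in all runs. By Lemma \ref{lem:chain}(i), the query budget applies to each run. For $j\in[r]$, let $B_j$ be the event that some point $x$ queried or output by run $j-1$ has $|\ip{u_j}{x}|>\eta\|x\|$.

Condition on $\omega,u_1,\dots,u_{j-1}$. This fixes run $j-1$, while $u_j$ is uniform on the unit sphere of a subspace of dimension $d-j+1>d/2$. Apply \eqref{eq:cap} to the projection of each point onto this subspace, noting that projection does not increase norms. A union bound and an expectation give
\begin{equation}
 \PP(B_j)\le2(Q+1)e^{-\eta^2d/4}.
\end{equation}

Suppose that no $B_j$ occurs. We show by induction on $\tau\in\{0,\dots,r-1\}$ that runs $\tau,\dots,r$ have the same history through round $\tau$. For $\tau=0$ there is nothing to prove. If the claim holds for $\tau-1$, then runs $\tau-1,\dots,r$ have either all stopped, or they all submit the same batch in round $\tau$. A point $x$ in this batch is a query of run $j-1$ for every $j\in\{\tau,\dots,r\}$, so $|\ip{u_j}{x}|\le\eta\|x\|$ for all these $j$. By Lemma \ref{lem:chain}(ii), runs $\tau,\dots,r$ receive the same answer at $x$. This completes the induction.

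If in addition $\mathcal T(V_U)\le r-1$, then runs $r-1$ and $r$ have the same output. That output is not in $S_U$, since $B_r$ does not occur. Summing the probabilities of the excluded events proves the lemma.
\end{proof}

\begin{proposition}[Parameterized lower bound]\label{prop:param}
For every $\kappa\in(1,\infty)$ and $\lambda>\lambda_\kappa$ there is $a=a(\kappa,\lambda)>0$ with the following property. Let $r\ge2$, $d\ge2r$, and $Q\ge1$. If $\A$ makes at most $Q$ total queries in expectation and $U$ is an independent uniformly random frame, then
\begin{equation}\label{eq:param}
 \E_U\bigl[\TV(\A^{V_U},\pi_{V_U})\bigr]
 \ge1-\PP\bigl(\mathcal T(V_U)\ge r\bigr)-6rQ\exp\bigl(-a\lambda^{-2r}d\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The TV distance is at least $\pi_{V_U}(S_U)-\A^{V_U}(S_U)$. Apply Lemma \ref{lem:chain}(iii) and Lemma \ref{lem:query}. With $a:=\theta^4/(18\beta^2)$, both exponentials are at most $\exp(-a\lambda^{-2r}d)$, and their coefficients sum to $2r+2r(Q+1)\le6rQ$.
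\end{proof}

Choosing $r$ just above the round budget gives the formal version of Theorem \ref{thm:main}.

\begin{corollary}[Asymptotic lower bound]\label{cor:main}
Fix $\kappa\in(1,\infty)$ and $0<c<\zeta<\zeta_\star(\kappa)$. There are distributions $\mathcal D_d$ on $\mathcal V_{d,\kappa}\cap C^\infty(\R^d)$ such that the following holds for every $\varepsilon\in(0,1)$ and all $d\ge d_0(\kappa,c,\zeta,\varepsilon)$.

Suppose that $\A$ makes at most $\exp(d^{1-c/\zeta})$ total queries in expectation, and that its number of rounds is either at most $\lceil c\log d\rceil$ almost surely or at most $\varepsilon c\log d$ in expectation. Then
\begin{equation}
 \E_{V\sim\mathcal D_d}\bigl[\TV(\A^V,\pi_V)\bigr]\ge1-\varepsilon .
\end{equation}
\end{corollary}

\begin{proof}
Since $\zeta<\zeta_\star(\kappa)$, we can choose $\lambda$ with $\lambda_\kappa<\lambda<e^{1/(2\zeta)}$. Then $\gamma:=1-2c\log\lambda>1-c/\zeta>0$. Let $r:=\lceil c\log d\rceil+1$, and let $\mathcal D_d$ be the law of $V_U$ for a uniformly random frame. For the finitely many $d$ with $r<2$ or $d<2r$, choose $\mathcal D_d$ arbitrarily.

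As $r\le c\log d+2$, we have $\lambda^{-2r}d\ge\lambda^{-4}d^\gamma$. For large $d$, the last term of \eqref{eq:param} is thus at most
\begin{equation}
 6r\exp\bigl(d^{1-c/\zeta}-a\lambda^{-4}d^\gamma\bigr)\le\varepsilon/r .
\end{equation}
Under the almost sure round bound, $\PP(\mathcal T(V_U)\ge r)=0$. Under the expected round bound, Markov's inequality gives $\PP(\mathcal T(V_U)\ge r)\le\varepsilon(r-1)/r$. In both cases \eqref{eq:param} yields the claim.
\end{proof}

Theorem \ref{thm:main} follows by taking $\varepsilon<0.01$, since the total number of queries is at most the depth times the width.

\begin{remark}[Comparison with the original statement]\label{rem:compare}
Corollary 4.5 of \cite{Dog26} has query budget $\exp(a_\kappa d^{1-c/\zeta})$ with $a_\kappa<1$ and $\zeta=1/\log k$. Write $\delta=(\kappa-1)/(\kappa+1)$. Equations (4.1)--(4.2) of that paper give $k>(32/\delta)^2$, whereas $\lambda_\kappa=(\sqrt\kappa+1)^2/(\kappa-1)\le2/\delta$. Hence $1/\log k<\zeta_\star(\kappa)$, and Corollary \ref{cor:main} contains that statement for every $\kappa>1$. Taking $r=T+1$ in Proposition \ref{prop:param} also recovers the width bound $\exp(\Omega_{\kappa,T}(d))$ at fixed depth $T$.
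\end{remark}

\begin{remark}[Known curvature bounds]
The proof runs the algorithm only on the potentials $V_{U,\tau}$, which share the bounds $\alpha,\beta$. These bounds may therefore be given to the sampler. A fixed dilation of $\R^d$ moves $[\alpha,\beta]$ into any prescribed interval of ratio $\kappa$, such as $[1,\kappa]$ or $[1-\delta,1+\delta]$.
\end{remark}

\appendix

\section{Proofs for the hard instances}\label{app:proof}

\subsection{Proof of Lemma \ref{lem:chain}(i)--(ii): curvature and locality}

\begin{proof}
\textbf{(i).} Put $u_0:=0$, $c_1:=\theta-2\eta$, and $c_j:=-2\eta$ for $j\ge2$. Then, using \eqref{eq:eta},
\begin{equation}
 \ell_j(z)=\ip{u_{j-1}-u_j}{z}+c_j\|z\|,
 \qquad \sum_{j=1}^r|c_j|\le2\theta\le1 .
\end{equation}
In particular $|\ell_j(z)|\le3\|z\|$, so every $\varphi(\ell_j(z))$ vanishes when $\|z\|\le1/3$. This settles all claims near the origin. Away from the origin the norm is $C^\infty$, and hence so is $V_{U,\tau}$.

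Fix $z\ne0$ and write $\hat z:=z/\|z\|$. By \eqref{eq:phi},
\begin{equation}\label{eq:mu}
 p_j:=\varphi'(\ell_j(z))\in[0,3\|z\|],
 \qquad
 \mu:=m+\sum_{j=1}^\tau\frac{c_jp_j}{\|z\|}\in[m-6\theta,\,m+6\theta].
\end{equation}
The norm has gradient $\hat z$ and Hessian $(I-\hat z\hat z^\top)/\|z\|$, so the chain rule gives
\begin{align}
 \nabla V_{U,\tau}(z)&=\mu z+\sum_{j=1}^\tau p_j(u_{j-1}-u_j),\label{eq:grad}\\
 \nabla^2V_{U,\tau}(z)&=mI+(\mu-m)(I-\hat z\hat z^\top)+\sum_{j=1}^\tau\varphi''(\ell_j)\,\nabla\ell_j\nabla\ell_j^\top .\label{eq:hess}
\end{align}
The middle term of \eqref{eq:hess} has operator norm at most $6\theta$. For a unit vector $h$, the numbers
\begin{equation}
 \ip{\nabla\ell_j}{h}=\ip{u_{j-1}}{h}-\ip{u_j}{h}+c_j\ip{\hat z}{h}\qquad(j\in[r])
\end{equation}
form a vector of Euclidean norm at most $1+1+2\theta$, by the triangle inequality and Bessel's inequality. Since $0\le\varphi''\le1$, the last term of \eqref{eq:hess} lies between $0$ and $(2+2\theta)^2I$. Thus $\alpha I\preceq\nabla^2V_{U,\tau}(z)\preceq\beta I$.

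\textbf{(ii).} For $j>\tau$ the hypothesis gives $t_{j-1}(x)-t_j(x)\le2\eta\|x\|$, that is, $\ell_j(x)\le0$. By continuity, $\ell_j<1$ near $x$, and so $\varphi(\ell_j)=0$ near $x$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:chain}(iii): samples pass the test}

We first show that a distant, nearly stationary point lies in $S_U$. We then check that samples are such points.

\begin{lemma}\label{lem:stationary}
If $\eta\|z\|\ge1$ and $\ip{\nabla V_U(z)}{u_j}\ge-\eta\|z\|$ for all $j\in[r]$, then $z\in S_U$.
\end{lemma}

\begin{proof}
Write $s:=\eta\|z\|\ge1$ and $t_j:=t_j(z)$. Take $p_j$ and $\mu$ from \eqref{eq:mu} with $\tau=r$, and set $p_{r+1}:=0$. By \eqref{eq:theta}, $0<\mu\le\nu$. For $j\in[r]$, \eqref{eq:phi} gives $p_j\ge(t_{j-1}-t_j-4s)^+$, while \eqref{eq:grad} and the hypothesis give $\mu t_j-p_j+p_{j+1}\ge-s$. Therefore
\begin{equation}
 t_{j-1}^+\le t_j^++p_j+4s,
 \qquad
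 p_j\le p_{j+1}+\nu t_j^++s .
\end{equation}
Define $W_j:=(\lambda-1)t_j^++p_{j+1}$ for $0\le j\le r$. Applying these two inequalities in turn, and using $\lambda-1+\lambda\nu=\lambda(\lambda-1)$, we obtain
\begin{equation}
\begin{aligned}
 W_{j-1}&\le(\lambda-1)t_j^++\lambda p_j+4\lambda s\\
 &\le(\lambda-1+\lambda\nu)t_j^++\lambda p_{j+1}+5\lambda s
 =\lambda(W_j+5s).
\end{aligned}
\end{equation}
Suppose that $z\notin S_U$. Then $t_r\le s$, so $W_r\le\lambda s$. Iterating the recursion and substituting $s\lambda^r=\theta^2\|z\|$ yields
\begin{equation}
 (\lambda-1)\theta\|z\|\le W_0\le5s\sum_{i=1}^{r+1}\lambda^i
 \le\frac{5\lambda^2\theta^2\|z\|}{\lambda-1}.
\end{equation}
Hence $(1-1/\lambda)^2\le5\theta$, which contradicts \eqref{eq:theta}.
\end{proof}

\begin{lemma}[Two standard tail bounds]\label{lem:typical}
Let $V\in\mathcal V_{d,\kappa}$ have $\beta$-Lipschitz gradient, let $X\sim\pi_V$, and put $R:=\sqrt{d/(9\beta)}$. For every unit vector $u$ and every $s>0$,
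\begin{equation}
 \PP(\|X\|<R)\le e^{-d/2},
 \qquad
 \PP\bigl(\ip{\nabla V(X)}{u}<-s\bigr)\le e^{-s^2/(2\beta)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le V(x)\le\beta\|x\|^2/2$, and the indicator of $\{\|x\|<R\}$ is at most $e^{d/2-9\beta\|x\|^2/2}$. Hence
\begin{equation}
 \PP(\|X\|<R)\le e^{d/2}\,\frac{\int e^{-9\beta\|x\|^2/2}\,dx}{\int e^{-\beta\|x\|^2/2}\,dx}=e^{d/2}3^{-d}\le e^{-d/2}.
\end{equation}
For $h>0$, translation invariance of Lebesgue measure and the Lipschitz bound on $\nabla V$ give
\begin{equation}
 1=\E\,e^{V(X)-V(X+hu)}\ge\E\,e^{-h\ip{\nabla V(X)}{u}-\beta h^2/2}.
\end{equation}
The second bound follows from Markov's inequality with $h=s/\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}(iii)]
Let $X\sim\pi_{V_U}$ and $q:=e^{-(\eta R)^2/(2\beta)}=e^{-\eta^2d/(18\beta^2)}$. If $\eta R<1$, then $q>e^{-1/8}>1/2$ and the claim is trivial. Otherwise, apply Lemma \ref{lem:typical} with $s=\eta R$ to each of $u_1,\dots,u_r$. Outside an event of probability at most $e^{-d/2}+rq\le2rq$, we have
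\begin{equation}
 \eta\|X\|\ge\eta R\ge1,
 \qquad
 \ip{\nabla V_U(X)}{u_j}\ge-\eta R\ge-\eta\|X\|\quad(j\in[r]).
\end{equation}
Lemma \ref{lem:stationary} then gives $X\in S_U$.
\end{proof}

\end{document}
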